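\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{M\"unzner's theorem for hypersurfaces of Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed isoparametric hypersurface of a Finsler sphere of constant flag curvature has $1$, $2$, $3$, $4$ or $6$ distinct principal curvatures, and that their multiplicities alternate. Nothing is assumed on the reversibility, the $S$-curvature or the form of the metric. The result extends to proper Dupin hypersurfaces and to metrics of positive scalar flag curvature. It holds although Cartan's formula and the equal spacing of focal points are false in this generality, as we show by an example. The same method bounds the number of focal points in space forms of nonpositive curvature. It also shows that a closed simply connected Finsler manifold with positive and parallel curvature has the Jacobi eigenvalues and the cohomology of a rank one symmetric space.
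\end{abstract}

\maketitle

\section{Introduction}

A wavefront moving in a Finsler manifold sweeps out a family of parallel hypersurfaces. When the flag curvature is constant, the most regular fronts are the \emph{isoparametric} ones, whose principal curvatures are constant: all their rays reach focal points at the same times. In the round sphere, M\"unzner \cite{mun} proved that the number $g$ of distinct principal curvatures of such a hypersurface is $1$, $2$, $3$, $4$ or $6$, and that the multiplicities satisfy $m_{i+2}=m_i$. Thorbergsson \cite{tho} extended these restrictions to compact embedded proper Dupin hypersurfaces. We refer to \cite{cec} for an account of both theorems.

Isoparametric hypersurfaces were introduced in Finsler geometry by He, Yin and Shen \cite{hys}. They have been classified in Minkowski spaces \cite{gem,hys} and studied in Randers space forms \cite{xu,hdy}, where Zermelo navigation relates them to Riemannian ones; see also \cite{che}. For a general Finsler space form there is no such reduction. He, Chen, Yin and Ren \cite{hcyr} proved Cartan's formula, and derived restrictions on the principal curvatures from it, under the hypothesis that the so-called reversible torsion vanishes. To the best of our knowledge, it has remained open whether M\"unzner's restrictions hold in an arbitrary Finsler sphere of constant flag curvature.

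We answer this question affirmatively for closed hypersurfaces (Corollary~\ref{main}). In fact, the restrictions hold for closed immersed proper Dupin hypersurfaces of any Finsler sphere of positive scalar flag curvature (Theorem~\ref{dupin}). The classical argument is not available here. It uses the reversal of geodesics to show that a front, after crossing a focal manifold, runs back through the same parallel hypersurfaces, and that its focal points are equally spaced. In a non-reversible metric the front may emerge as a different family. Moreover, equal spacing and Cartan's formula both fail in Bryant's spheres (Proposition~\ref{cartan}), so the formula in \cite{hcyr} does need an additional hypothesis.

Our approach is to consider each interval between two consecutive focal times separately. We show that during any such interval the front covers the manifold exactly once, whatever the curvature (Theorem~\ref{decomposition}). Two consecutive intervals can then be compared through the complement of their common focal manifold. Decompositions into two disc bundles are classical for equifocal hypersurfaces \cite{ter} and for Allamigeon--Warner manifolds \cite[Ch.~5]{bes}, and equifocal Finsler submanifolds are studied in \cite{aaj}. The Legendrian description of Dupin hypersurfaces comes from Lie sphere geometry \cite{pin}. As in \cite{tho}, the list $1,2,3,4,6$ is taken from the purely topological part of M\"unzner's work.

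There are two further consequences. In a complete Finsler manifold of zero flag curvature, a properly immersed isoparametric hypersurface of the universal cover has $g\leq 2$ (Theorem~\ref{nonpositive}). We also determine the Jacobi eigenvalues and the cohomology of closed simply connected Finsler manifolds with positive and parallel curvature (Theorem~\ref{parallel}). Our arguments are global. They give no local version of M\"unzner's theorem, and they do not classify hypersurfaces or metrics up to isometry.

The paper is organized as follows. Section~\ref{prelim} fixes the notation. In Section~\ref{focal} we construct the focal manifolds of a front, and in Section~\ref{between} we prove the decomposition theorem. Section~\ref{spheres} contains M\"unzner's theorem, and Section~\ref{example} the counterexample to Cartan's formula. Sections~\ref{flat} and~\ref{symmetric} deal with nonpositive and with parallel curvature, respectively.

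\section{Preliminaries on Finsler geometry}\label{prelim}

\subsection{Geodesic flow}
Throughout, $(M,F)$ is a connected Finsler manifold of dimension $n\geq2$. The metric is smooth and strongly convex away from the zero section, but not necessarily reversible. We assume that it is forward and backward complete. We write $\langle\cdot,\cdot\rangle$ for the fundamental tensor at the velocity of the geodesic under consideration, a prime for the covariant derivative along it, and $R$ for its Jacobi operator; see \cite{bcs}.

Let $H$ be the dual norm and $\pi:S^*M=\{H=1\}\to M$ the unit cotangent bundle. Its fibers bound strongly convex bodies. For $\xi\in S^*M$, the fiber derivative of $H$ at $\xi$ is a unit vector $v(\xi)$, and $\xi=\langle v(\xi),\cdot\rangle$. The geodesic flow $\phi_t$ on $S^*M$ preserves the Liouville form $\lambda$, and its generator $X$ satisfies $\lambda(X)=1$.

\subsection{Fronts and focal times}
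A \emph{front} is an immersion $\nu:\Sigma\to S^*M$ of a connected $(n-1)$-manifold such that $\nu^*\lambda=0$ and $\pi\circ\nu$ is proper. The examples we need are the unit conormal of a co-oriented, properly immersed hypersurface and the inclusion of a fiber $S^*_pM$. Put
\[
E(x,t)=\gamma_x(t)=\pi(\phi_t\nu(x)).
\]
Each $e\in T_x\Sigma$ determines the Jacobi field $J_e(t)=\d E_{(x,t)}(e,0)$ along $\gamma_x$. If $e\neq0$, then $J_e$ and $J_e'$ never vanish simultaneously. Since $\nu^*\lambda=0$, both are orthogonal to $\dot\gamma_x$, and
\begin{equation}\label{lagr}
\langle J_e,J_f'\rangle=\langle J_e',J_f\rangle,\qquad e,f\in T_x\Sigma .
\end{equation}
We call $t$ a \emph{focal time} at $x$ if $D_x(t)=\{e:J_e(t)=0\}$ is nonzero, and $\dim D_x(t)$ is its \emph{multiplicity}. At any other time, $\d E_{(x,t)}$ is invertible.

\subsection{Principal curvatures}
For the front of a hypersurface, the shape operator is given by $Ae=-J_e'(0)$. It is self-adjoint by \eqref{lagr}, and its eigenvalues are the \emph{principal curvatures}.

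Suppose that $F$ has scalar flag curvature, so that $R=K(t)\,\mathrm{Id}$ on $\dot\gamma_x^\perp$. Let $a,b$ solve $y''+Ky=0$ with $a(0)=b'(0)=1$ and $a'(0)=b(0)=0$. If $Ae=\kappa e$ and $e(t)$ is the parallel transport of $e$, then
\begin{equation}\label{jacobi}
J_e(t)=\big(a(t)-\kappa\, b(t)\big)\,e(t).
\end{equation}
When $K$ is constant, the hypersurface is called \emph{isoparametric} if its principal curvatures are constant; cf.\ \cite{hcyr,che}.

\section{Focal manifolds of a front}\label{focal}

\begin{definition}
A \emph{focal function} of multiplicity $m\geq1$ is a smooth bounded function $\theta:\Sigma\to\R$ such that $D_x=D_x(\theta(x))$ has dimension $m$ for every $x$. It is \emph{regular} if $\d\theta$ vanishes on the distribution $D$.

A front is \emph{regular} if its focal times are the values of regular focal functions $\theta_j$, indexed by an interval of $\Z$, with $\theta_j<\theta_{j+1}$, with $\theta_j\leq0$ for $j\leq0$, and with $\theta_j>0$ for $j\geq1$.
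\end{definition}

Given a focal function $\theta$, let $\beta(x)=\phi_{\theta(x)}\nu(x)$ and $\Phi=\pi\circ\beta$. Then
\begin{equation}\label{dPhi}
\d\Phi(e)=J_e(\theta)+\d\theta(e)\,v(\beta),\qquad \beta(\d\Phi(e))=\d\theta(e).
\end{equation}
The map $\beta$ is an immersion. Indeed, $\d\beta(e)=\d\phi_\theta(\d\nu(e))+\d\theta(e)X$; if this vanishes, applying $\lambda$ gives $\d\theta(e)=0$, and then $e=0$. The map $\Phi$ is proper, because $\pi\circ\nu$ is proper, $\theta$ is bounded and the flow is complete.

The first lemma adapts an observation of Warner \cite{war} on conjugate points.

\begin{lemma}\label{warner}
A focal function of multiplicity $m\geq2$ is regular.
\end{lemma}

\begin{proof}
Otherwise, on some open set there are nowhere zero sections $e_1,e_2$ of $D$ with $\d\theta(e_1)=0$ and $\d\theta(e_2)=1$. By \eqref{dPhi}, $\d\Phi(e_1)=0$ and $\d\Phi(e_2)=v(\beta)$. Computing in a chart of $M$,
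\[
\d\Phi([e_1,e_2])=e_1\big(v(\beta)\big)=J'_{e_1}(\theta).
\]
Since $J_{e_1}(\theta)=0$, it follows from \eqref{lagr} and \eqref{dPhi} that $J'_{e_1}(\theta)$ is orthogonal to the image of $\d\Phi$. Hence $J'_{e_1}(\theta)=0$, which contradicts $e_1\neq0$.
\end{proof}

\begin{lemma}\label{leaves}
Let $\theta$ be a regular focal function of multiplicity $m$. There are a connected manifold $B$ of dimension $n-1-m$, a proper submersion $q:\Sigma\to B$ with connected fibers, a proper immersion $\iota:B\to M$ and a smooth function $\bar\theta$ on $B$ such that $\Phi=\iota\circ q$ and $\theta=\bar\theta\circ q$. Moreover,
\[
N=\{(z,\xi): z\in B,\ \xi\in S^*_{\iota(z)}M,\ \iota^*\xi=\d\bar\theta_z\}
\]
is a bundle of $m$-spheres over $B$, and $c=(q,\beta):\Sigma\to N$ is a finite covering.
\end{lemma}

\begin{proof}
By \eqref{dPhi} and regularity, $\ker\d\Phi=D$. So $\Phi$ has constant rank $k=n-1-m$, and $D$ is integrable. Its leaves are the components of the fibers of $\Phi$, and hence they are compact.

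Fix a leaf $L$. By the constant rank theorem, the subspace $W=\d\Phi(T_x\Sigma)$ is locally constant in $x\in L$, and therefore constant. Choose a map $\rho$ from a neighborhood of the point $\Phi(L)$ to $\R^k$ whose differential is injective on $W$. Near $L$, the map $\rho\circ\Phi$ is a submersion with kernel $D$. By Ehresmann's theorem, $L$ has arbitrarily small neighborhoods that are products of $L$ with a ball and whose slices are leaves. Thus the leaf space $B$ is a Hausdorff manifold and the projection $q$ is a proper submersion. Both $\Phi$ and $\theta$ descend to $B$.

By \eqref{dPhi}, $c$ takes values in $N$. The fiber $N_z$ is the intersection of $S^*_{\iota(z)}M$ with an affine subspace $\mathcal A_z$ of dimension $m+1$. Since $\beta$ immerses the leaf $q^{-1}(z)$ in $N_z$, this intersection is not a single point. By strict convexity, $\mathcal A_z$ meets the interior of the unit ball. So the intersection is transverse, and $N_z$ is a strongly convex $m$-sphere in $\mathcal A_z$. It follows that $N$ is a connected manifold of dimension $n-1$. Finally, $c$ is a proper immersion between manifolds of the same dimension, that is, a finite covering.
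\end{proof}

For a regular front, we add the subscript $j$ to the objects associated with $\theta_j$. We say that the front is \emph{reduced} if every $c_j$ is a diffeomorphism. In that case each $q_j:\Sigma\to B_j$ is a sphere bundle.

\begin{lemma}\label{reduced}
Every regular front is the composition of a finite covering with a reduced regular front. An injective regular front is reduced.
\end{lemma}

\begin{proof}
Consider the factorizations $\nu=\nu_0\circ p$ in which $p$ is a finite covering. The degree of $p$ is at most the cardinality of a fiber of the proper immersion $\nu$, so we may choose it to be maximal. The map $\nu_0$ is a front. Points with the same image under $p$ have the same focal times, with the same labels. So the functions $\theta_j$ descend, and $\nu_0$ is regular.

Apply Lemma~\ref{leaves} to $\nu_0$. The map $\nu_1(z,\xi)=\phi_{-\bar\theta_j(z)}\xi$, defined on $N_j$, satisfies $\nu_0=\nu_1\circ c_j$. By maximality, $c_j$ has degree one. If $\nu$ is injective, this factorization applied to $\nu$ itself shows that each $c_j$ is injective.
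\end{proof}

We now describe how the rays leave, or approach, a focal manifold. This is where strong convexity replaces reversibility.

\begin{lemma}\label{polar}
In the setting of Lemma~\ref{leaves}, fix a sign $\epsilon=\pm1$. Let $C$ be the space obtained from $N\times[0,\infty)$ by collapsing each $N_z\times\{0\}$ to the point $z$. The map $C\to M$ induced by $(z,\xi,s)\mapsto\pi(\phi_{\epsilon s}\xi)$ is a local homeomorphism at every point of $B$.
\end{lemma}

\begin{proof}
Fix $z_0\in B$. Choose coordinates $(y,u)\in\R^k\times\R^{m+1}$ around $\iota(z_0)$ in which a neighborhood of $z_0$ in $B$ is mapped onto $\{u=0\}$. Near $N_{z_0}\times\{0\}$ we can write
\[
u\big(\pi(\phi_{\epsilon s}\xi)\big)=s\,w(z,\xi,s),\qquad w(z,\xi,0)=\epsilon\,\d u(v(\xi)),
\]
with $w$ smooth. The direction of $\mathcal A_z$ is spanned by the differentials $\d u^i$. Hence $\d u(v(\xi))$ is the differential of $H|_{\mathcal A_z}$ at $\xi$. It is nonzero, and at $s=0$ the map $\xi\mapsto w/|w|$ is, up to sign, the Gauss map of the strongly convex hypersurface $N_z$. So it is a diffeomorphism onto $S^m$.

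It follows that the map
\begin{equation}\label{blowup}
(z,\xi,s)\longmapsto\Big(y\big(\pi(\phi_{\epsilon s}\xi)\big),\ \frac{w}{|w|},\ s|w|\Big)\in\R^k\times S^m\times[0,\infty)
\end{equation}
has invertible differential along the compact set $N_{z_0}\times\{0\}$, and maps that set bijectively onto $\{y(\iota(z_0))\}\times S^m\times\{0\}$. It is therefore a diffeomorphism between neighborhoods of these two sets. On the boundary $s=0$, it carries the spheres $N_z$ to the spheres $\{y\}\times S^m$. The last two entries in \eqref{blowup} are the polar coordinates of $u$, so collapsing these spheres gives the result.
\end{proof}

\section{The front between consecutive focal times}\label{between}

\begin{theorem}\label{decomposition}
Let $M$ be simply connected, and let $\nu$ be a reduced regular front with consecutive focal functions $\theta_j<\theta_{j+1}$. Then:
\begin{enumerate}
\item[(i)] $\iota_j$ and $\iota_{j+1}$ are embeddings with disjoint closed images;
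\item[(ii)] $E$ maps $\{(x,t):\theta_j(x)<t<\theta_{j+1}(x)\}$ diffeomorphically onto the complement of these images;
\item[(iii)] if $\tau$ is a smooth function with $\theta_j<\tau<\theta_{j+1}$, then $x\mapsto E(x,\tau(x))$ is an embedding. Its image divides $M$ into two disc bundles, whose boundaries are the sphere bundles $q_j$ and $q_{j+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the quotient of $\{(x,t):\theta_j(x)\leq t\leq\theta_{j+1}(x)\}$ obtained by collapsing the fibers of $q_j$ in the lower boundary and those of $q_{j+1}$ in the upper boundary. Both maps are sphere bundles, so $Z$ is a connected topological manifold. The map $E$ descends to a map $\bar E:Z\to M$, which is proper for the same reason as $\Phi$.

Away from $B_j$ and $B_{j+1}$ there are no focal times, so there $\bar E$ is a local diffeomorphism. Near $B_j$, identify $\Sigma$ with $N_j$ by $c_j$ and put $s=t-\theta_j$. Then Lemma~\ref{polar} with $\epsilon=1$ shows that $\bar E$ is a local homeomorphism at the points of $B_j$. The same lemma, with $s=\theta_{j+1}-t$ and $\epsilon=-1$, applies to $B_{j+1}$.

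A proper local homeomorphism is a covering. Since $M$ is simply connected, $\bar E$ is a homeomorphism, which proves (i) and (ii). By \eqref{blowup}, $E$ identifies $\{\theta_j\leq t\leq\tau\}$ with a collar of the boundary in the spherical blow-up of $M$ along $B_j$. Its image in $M$ is thus a closed tubular neighborhood of $B_j$. The same holds for $\{\tau\leq t\leq\theta_{j+1}\}$ and $B_{j+1}$, which proves (iii).
\end{proof}

The submanifolds $B_{j-1}$ and $B_{j+1}$ need not coincide. Nevertheless, they have the same dimension.

\begin{corollary}\label{alternate}
Let $M$ be simply connected, and let $\nu$ be a regular front with $\Sigma$ closed. The multiplicities of any three consecutive focal functions satisfy $m_{j-1}=m_{j+1}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{reduced}, we may assume that $\nu$ is reduced. Apply Theorem~\ref{decomposition} to the pairs $\theta_{j-1},\theta_j$ and $\theta_j,\theta_{j+1}$. It shows that both $B_{j-1}$ and $B_{j+1}$ are deformation retracts of $M\setminus B_j$. Homotopy equivalent closed manifolds have the same dimension, and $\dim B_i=n-1-m_i$.
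\end{proof}

\section{Dupin and isoparametric hypersurfaces of Finsler spheres}\label{spheres}

Let $F$ be a Finsler metric on $S^n$ of positive scalar flag curvature. Consider a closed, connected, co-oriented immersed hypersurface $\Sigma$ whose distinct principal curvatures $\kappa_1>\dots>\kappa_g$ have constant multiplicities $m_1,\dots,m_g$. Then each $\kappa_i$ is smooth.

We first locate the focal times using \eqref{jacobi}. The flag curvature has a positive lower bound, so $b$ has infinitely many zeros in both time directions. These zeros are not focal times, because $a\neq0$ there. Between two consecutive zeros we have $(a/b)'=-1/b^2$. So $a/b$ decreases from $+\infty$ to $-\infty$, and takes each of the values $\kappa_1,\dots,\kappa_g$ exactly once, in this order. By the implicit function theorem, the focal times are given by focal functions $\theta_j$, $j\in\Z$, with $\theta_0<0<\theta_1$. Their multiplicities extend $m_1,\dots,m_g$ periodically:
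\begin{equation}\label{period}
m_{j+g}=m_j,\qquad m_1+\dots+m_g=n-1.
\end{equation}

\begin{definition}
The hypersurface is \emph{proper Dupin} if all the functions $\theta_j$ are regular.
\end{definition}

By Lemma~\ref{warner}, this is automatic when all multiplicities are at least two. If $K=1$, the focal functions are $\operatorname{arccot}\kappa_i+\ell\pi$ with $\ell\in\Z$. The definition then says, as usual, that each $\kappa_i$ is constant along its own principal directions. In particular, isoparametric hypersurfaces are proper Dupin.

We use the following topological theorem, which involves no metric.

\begin{theorem}[M\"unzner {\cite[Part II]{mun}}; see {\cite[\S~3.6]{cec}}]\label{top}
If a closed connected hypersurface $\Sigma\subset S^n$ divides $S^n$ into two disc bundles over submanifolds, then $\frac12\dim H^*(\Sigma;\Z_2)$ is $1$, $2$, $3$, $4$ or $6$.
\end{theorem}

\begin{theorem}\label{dupin}
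Let $F$ be a Finsler metric on $S^n$ of positive scalar flag curvature. Let $\Sigma$ be a closed, connected, co-oriented, immersed proper Dupin hypersurface with $g$ distinct principal curvatures. Then:
\begin{enumerate}
\item[(i)] $\Sigma$ finitely covers an embedded hypersurface $\Sigma_0$, which divides $S^n$ into two disc bundles;
\item[(ii)] $\dim H^*(\Sigma_0;\Z_2)=2g$, and $g\in\{1,2,3,4,6\}$;
\item[(iii)] $m_{i+2}=m_i$, with indices taken modulo $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{reduced}, the front of $\Sigma$ covers a reduced regular front defined on a closed manifold $\Sigma_0$. Theorem~\ref{decomposition}, with $j=0$ and $\tau=0$, gives (i). Corollary~\ref{alternate} and \eqref{period} give (iii).

For (ii), let $P$, $P_0$ and $P_1$ be the Poincar\'e polynomials of $\Sigma_0$, $B_0$ and $B_1$ over $\Z_2$. Both $B_0$ and $B_1$ have dimension less than $n-1$. The Mayer--Vietoris sequence of the decomposition therefore shows that $q_0^*$ and $q_1^*$ are injective, and that
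\begin{equation}\label{mv}
P(s)=P_0(s)+P_1(s)-1+s^{n-1}.
\end{equation}
By this injectivity, the Gysin sequences of $q_0$ and $q_1$ break into short exact sequences. Hence
\begin{equation}\label{gysin}
P(s)=(1+s^{m_0})P_0(s)=(1+s^{m_1})P_1(s).
\end{equation}
Put $h=P(1)/2=P_0(1)=P_1(1)$. Differentiating the two identities in \eqref{gysin} at $s=1$ and adding them, we get
\[
2P'(1)=h(m_0+m_1)+2P_0'(1)+2P_1'(1).
\]
Comparison with the derivative of \eqref{mv} yields $h(m_0+m_1)=2(n-1)$. On the other hand, by (iii) and \eqref{period},
\[
g(m_0+m_1)=\sum_{j=1}^{g}(m_j+m_{j+1})=2(n-1).
\]
Thus $g=h$, and Theorem~\ref{top} completes the proof.
\end{proof}

\begin{corollary}\label{main}
Let $(M,F)$ be a complete Finsler manifold of constant flag curvature $1$. A closed, connected, co-oriented, immersed isoparametric hypersurface of $M$ has $1$, $2$, $3$, $4$ or $6$ distinct principal curvatures, and their multiplicities satisfy $m_{i+2}=m_i$.
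\end{corollary}

\begin{proof}
The universal cover of $M$ is diffeomorphic to $S^n$ \cite{she}, so the covering is finite. Apply Theorem~\ref{dupin} to a component of the pulled-back hypersurface.
\end{proof}

The list cannot be shortened, since all five values occur in round spheres.

\section{Failure of Cartan's formula}\label{example}

For $K=1$, Cartan's formula is the identity
\[
\sum_{j\neq i}m_j\frac{1+\kappa_i\kappa_j}{\kappa_i-\kappa_j}=0 .
\]
When $g=2$, it says that $1+\kappa_1\kappa_2=0$, or equivalently that consecutive focal times differ by $\pi/2$. We test it on one of the metrics constructed by Bryant \cite{bry}.

Let $k,l\geq1$ and $n=k+l+1$. On the complexification of $\R^{k+1}\times\R^{l+1}$, consider the quadratic form
\[
Q(x_1,x_2)=x_1\cdot x_1+e^{i\alpha}\,x_2\cdot x_2,
\]
where $\alpha>0$ is small and the dot product is complex bilinear. For linearly independent real vectors $x,y$, let $\zeta(x,y)$ be the root of $Q(y-\zeta x)=0$ with positive imaginary part, and set $F=\operatorname{Im}\zeta$.

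The function $F$ is unchanged when $(x,y)$ is replaced by $(rx,ry+r'x)$, with $r>0$ and $r'\in\R$. So it is defined on the tangent bundle of the sphere of rays. For $\alpha=0$ it is the round metric, and hence for small $\alpha$ it is a Finsler metric.

Let us recall why $K=1$. In an affine chart, implicit differentiation gives $\zeta_{x^i}=-\zeta\zeta_{y^i}$. Thus $F_{x^i}=(pF)_{y^i}$ with $p=-\operatorname{Re}\zeta$, which means that $F$ is projectively flat with projective factor $p$. Berwald's formula $KF^2=p^2-p_{x^i}y^i$ then gives $K=1$, because $p_{x^i}y^i=\operatorname{Re}\zeta^2=p^2-F^2$.

\begin{proposition}\label{cartan}
For this metric, each product $S^k(r_1)\times S^l(r_2)\subset S^n$ is isoparametric with $g=2$, and $\theta_1-\theta_0=(\pi+\alpha)/2$. In particular, Cartan's formula fails.
\end{proposition}

\begin{proof}
These products are the principal orbits of $G=O(k+1)\times O(l+1)$, which acts by isometries. So their principal curvatures are constant. A unit normal is fixed by the isotropy group. Hence the normal geodesics follow the great circles $\sigma\mapsto(e,\sigma f)$, where $e$ and $f$ are unit vectors, and we co-orient by increasing $\sigma$.

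The Jacobi fields of the front are restrictions of Killing fields of $G$. Those coming from the second factor span a space of dimension $l$ and vanish at $\sigma=0$. Those coming from the first factor span a space of dimension $k$ and vanish at $\sigma=\infty$.

For $x=(e,\sigma f)$ and $y=(0,f)$, we find $\zeta=1/(\sigma-w)$ with $w=e^{i(\pi-\alpha)/2}$. The time between these two focal points is therefore
\[
\int_0^\infty\operatorname{Im}\frac{\d\sigma}{\sigma-w}=\pi-\arg w=\frac{\pi+\alpha}{2}<\pi .
\]
By \eqref{jacobi}, these focal times are $\theta_0$ and $\theta_1$, and the principal curvatures are $\cot\theta_1$ and $\cot\theta_0$. Finally,
\[
1+\cot\theta_0\cot\theta_1=\frac{\cos(\theta_1-\theta_0)}{\sin\theta_0\sin\theta_1}\neq0 . \qedhere
\]
\end{proof}

\section{Space forms of nonpositive flag curvature}\label{flat}

For Minkowski spaces, the bound $g\leq2$ is known \cite{gem,hys}. The next result requires no information on the metric beyond its flag curvature.

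\begin{theorem}\label{nonpositive}
Let $(M,F)$ be complete and simply connected, with constant flag curvature $K\leq0$. A connected, co-oriented, properly immersed isoparametric hypersurface has at most one distinct principal curvature $\kappa$ with $\kappa^2+K>0$. In particular, if $K=0$, then $g\leq2$.
\end{theorem}

\begin{proof}
By \eqref{jacobi}, the focal times are constant and correspond bijectively to the principal curvatures with $\kappa^2+K>0$. So the front is regular, and by Lemma~\ref{reduced} we may assume that it is reduced. Suppose that there are two consecutive focal times. By Theorem~\ref{decomposition}, $M$ is the union of two disc bundles, over manifolds $B$ and $B'$, glued along $\Sigma$.

The manifold $M$ is contractible by the Cartan--Hadamard theorem \cite[\S~9.4]{bcs}. With coefficients in $\Z_2$, the Mayer--Vietoris sequence gives
\[
H^r(\Sigma)\cong H^r(B)\oplus H^r(B'),\qquad r>0 .
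\]
Let $d$ be the largest degree in which $B$ or $B'$ has nonzero cohomology, say $H^d(B)\neq0$. Then $H^r(\Sigma)=0$ for $r>d$. However, $\Sigma\to B$ is a bundle of $m$-spheres with $m\geq1$, and its Gysin sequence contains
\[
H^{d+m}(\Sigma)\longrightarrow H^d(B)\longrightarrow H^{d+m+1}(B)=0 .
\]
Thus $H^{d+m}(\Sigma)\neq0$, a contradiction.
\end{proof}

\section{Positive and parallel curvature}\label{symmetric}

Following Foulon \cite{fou}, we say that $F$ has \emph{parallel curvature} if $R'=0$ along every geodesic. For closed reversible manifolds, negative curvature is treated in \cite{fou} and positive curvature in \cite{kim}. Zermelo navigation by Killing fields preserves the condition and gives non-reversible examples \cite{fom}. We now apply Corollary~\ref{alternate} to the front issuing from a point, with no reversibility assumption.

\begin{lemma}\label{constant}
If $M$ is closed and $F$ has parallel curvature and positive flag curvature, then the eigenvalues of $R$ are constant on $S^*M$.
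\end{lemma}

\begin{proof}
A vector $Y\in\ker\lambda$ corresponds to a normal Jacobi field $J$. Define a Riemannian metric on $S^*M$ by
\[
\|Y\|^2=\langle RJ,J\rangle+\langle J',J'\rangle ,
\]
declaring $X$ to be a unit vector orthogonal to $\ker\lambda$. By the Jacobi equation and $R'=0$, the geodesic flow preserves this metric. So the maps $\phi_t$ lie in a compact Lie group acting smoothly on $S^*M$. Consequently, if $\eta$ is the symmetric tensor with $\eta(Y,Y)=\langle J',J'\rangle$ and $\eta(X,\cdot)=0$, the tensors $\phi_t^*\eta$ are bounded in $C^1$, uniformly in $t$.

Let $\omega_i^2$ be the distinct eigenvalues of $R$ on normal vectors, with $\omega_i>0$, and let $\mu_i$ be their multiplicities. The trace of $\phi_t^*\eta$ on the vertical subspace is $\sum_i\mu_i\cos^2(t\omega_i)$. On the open dense set where the multiplicities are locally constant, the $\omega_i$ are smooth, and the differential of this trace is
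\[
-t\sum_i\mu_i\sin(2t\omega_i)\,\d\omega_i .
\]
It is bounded in $t$, so the sum tends to zero as $t\to\infty$. Since the frequencies $2\omega_i$ are positive and distinct, each $\d\omega_i$ vanishes. Hence the smooth functions $\operatorname{tr}R^r$ have zero differential on a dense set, and they are constant.
\end{proof}

\begin{theorem}\label{parallel}
Let $(M,F)$ be closed and simply connected, with parallel curvature and positive flag curvature. After rescaling, one of the following holds:
\begin{enumerate}
\item[(i)] the flag curvature is identically $1$;
\item[(ii)] the eigenvalues of $R$ on normal vectors are $1$ and $1/4$, the first has multiplicity $m\in\{1,3,7\}$, and the ring $H^*(M;\Z)$ is generated by one class of degree $m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{constant}, we can normalize the constants $\omega_i$ so that $1=\omega_1>\omega_2>\cdots$. The focal times of the front $S^*_pM$ are the numbers $\ell\pi/\omega_i$ with $\ell\in\Z$, and their multiplicities are constant. This front is regular, and it is reduced by Lemma~\ref{reduced}. We have $\theta_0=0$, $m_0=n-1$, $\theta_1=\pi$ and $\pi<\theta_2\leq2\pi$.

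By Corollary~\ref{alternate}, $m_2=n-1$. This means that $\omega_i\theta_2\in\pi\Z$ for every $i$. Taking $i=1$ gives $\theta_2=2\pi$, and then every $\omega_i$ is $1$ or $1/2$. If only the value $1$ occurs, we obtain (i).

Otherwise, $m=m_1<n-1$, and $q_1$ is a fibration of $S^{n-1}$ by $m$-spheres over a manifold of positive dimension. By Browder's theorem \cite{bro}, the connected fiber of such a fibration has the homotopy type of $S^1$, $S^3$ or $S^7$. The base $B_1$ is simply connected, and the Gysin sequence shows that $H^*(B_1;\Z)$ is generated by the Euler class. By Theorem~\ref{decomposition}, $M$ is the Thom space of the associated disc bundle over $B_1$. Its cohomology is therefore generated by the Thom class, which has degree $m+1$.
\end{proof}

\begin{remark}
We do not know whether every metric in case (ii) is obtained from a Riemannian symmetric metric by Zermelo navigation. Nor do we know whether the focal times in Corollary~\ref{main} always satisfy $\theta_{j+2}-\theta_j=2\pi/g$, which would be a natural substitute for equal spacing.
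\end{remark}

\begin{thebibliography}{99}

\bibitem{aaj} M.~M. Alexandrino, B.~O. Alves and M.~\'A. Javaloyes, \emph{On equifocal Finsler submanifolds and analytic maps}, Israel J. Math. 259 (2024).

\bibitem{bcs} D. Bao, S.-S. Chern and Z. Shen, \emph{An introduction to Riemann--Finsler geometry}, Springer, 2000.

\bibitem{bes} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{bro} W. Browder, \emph{Higher torsion in $H$-spaces}, Trans. Amer. Math. Soc. 108 (1963), 353--375.

\bibitem{bry} R.~L. Bryant, \emph{Some remarks on Finsler manifolds with constant flag curvature}, Houston J. Math. 28 (2002), 221--262.

\bibitem{cec} T.~E. Cecil and P.~J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem{che} Y. Chen and Q. He, \emph{Isoparametric functions on Finsler space forms}, arXiv:2212.07625.

\bibitem{fou} P. Foulon, \emph{Locally symmetric Finsler spaces in negative curvature}, C. R. Acad. Sci. Paris S\'er. I 324 (1997), 1127--1132.

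\bibitem{fom} P. Foulon and V.~S. Matveev, \emph{Zermelo deformation of Finsler metrics by Killing vector fields}, Electron. Res. Announc. Math. Sci. 25 (2018), 1--7.

\bibitem{gem} J. Ge and H. Ma, \emph{Anisotropic isoparametric hypersurfaces in Euclidean spaces}, Ann. Global Anal. Geom. 41 (2012), 347--355.

\bibitem{hcyr} Q. He, Y. Chen, S. Yin and T. Ren, \emph{Isoparametric hypersurfaces in Finsler space forms}, arXiv:1709.02892.

\bibitem{hdy} Q. He, P. Dong and S. Yin, \emph{Isoparametric hypersurfaces in Randers space forms}, arXiv:1903.00330.

\bibitem{hys} Q. He, S. Yin and Y. Shen, \emph{Isoparametric hypersurfaces in Minkowski spaces}, arXiv:1507.04219.

\bibitem{kim} C.-W. Kim, \emph{Locally symmetric positively curved Finsler spaces}, Arch. Math. 88 (2007), 378--384.

\bibitem{mun} H.~F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren} I, II, Math. Ann. 251 (1980), 57--71, and 256 (1981), 215--232.

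\bibitem{pin} U. Pinkall, \emph{Dupin hypersurfaces}, Math. Ann. 270 (1985), 427--440.

\bibitem{she} Z. Shen, \emph{Finsler manifolds of constant positive curvature}, in: Finsler geometry, Contemp. Math. 196 (1996), 83--93.

\bibitem{ter} C.-L. Terng and G. Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. 42 (1995), 665--718.

\bibitem{tho} G. Thorbergsson, \emph{Dupin hypersurfaces}, Bull. London Math. Soc. 15 (1983), 493--498.

\bibitem{war} F.~W. Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. 87 (1965), 575--604.

\bibitem{xu} M. Xu, \emph{Isoparametric hypersurfaces in a Randers sphere of constant flag curvature}, arXiv:1704.06798.

\end{thebibliography}

\end{document}
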